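\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\mathop{\rm tr}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf DESTABILIZING DIVERGENCES TO ALL ORDERS\\
IN SUPERGRAVITY THEORIES}

\vspace{4ex}
{\bf Abstract}
\end{center}
\begin{quote}
We determine when matter loops generate a destabilizing tadpole in
hidden-sector supergravity. For any K\"ahler potential and superpotential, the
Grassmann integrals of a chiral supergraph reduce to a nonnegative quaternionic
determinant. It is nonzero exactly when the lines of the graph can carry
positive $R$-charges. We use this to prove that a singlet with a renormalizable
coupling to an indecomposable visible sector always acquires a power-divergent
tadpole. No values of the couplings can cancel it for all cutoff functions,
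either within a loop order or between orders. In the NMSSM, the familiar
even/odd rule is replaced by a necessary and sufficient condition.
\end{quote}

\section{Introduction}

Supersymmetry protects the ratio $M_W/M_P$ as long as no soft term grows with
a power of the cutoff $\Lambda$. Once Planck-suppressed interactions are
included, power counting allows such a term for a singlet field $N$
\cite{early},
\begin{equation}
\delta V\ \sim\ \frac{\Lambda^2}{M_P}\,M_W^2\,N\ +\ h.c.
\label{tad}
\end{equation}
For $\Lambda\simeq M_P$, this tadpole drives $N$ far above the weak scale.

Jain found that (\ref{tad}) cancels at one loop when the hidden sector is
minimally coupled \cite{jain}. Bagger, Poppitz and Randall showed that it
returns at two loops, through the term $\Lambda^2P_{IJK}\bar P^{IJK}$ in the
K\"ahler potential, where $P$ is the superpotential \cite{bpr}. In
Ref.~\cite{bagger}, Bagger argued that a tadpole must appear whenever no
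symmetry forbids it, unless all loop orders conspire.

To our knowledge this has remained an expectation. The two-loop tadpole
vanishes in many models with singlets. Beyond it, the main tool has been
Abel's power counting \cite{abel}, which gives a necessary condition for a
graph to be dangerous. It does not show that the graph is nonzero, or that it
survives the sum over graphs. The effective K\"ahler potential itself is known
at two loops in nonrenormalizable theories \cite{gn} and at three loops in
renormalizable chiral ones \cite{martin}; see \cite{imt} for its leading
divergences at higher orders.

In this paper we settle the question for matter loops. We first do the
Grassmann integrals of every graph in closed form, and find exactly which
graphs vanish. We then show that the conspiracy cannot be a property of the
couplings. This holds for arbitrary numerical values of the couplings, not
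only for generic ones. As in the two-loop calculation of Ref.~\cite{bpr}, the
supergravity multiplet and the hidden sector are backgrounds, and there are no
gauge fields in the loops.

\section{Destabilizing Divergences}

Let the visible fields $\Phi^I$ take values in a finite-dimensional Hermitian
space $V$. We consider the minimal case, $K=K_{\rm hid}+K_{\rm vis}$, in which
the one-loop tadpole cancels. The visible Lagrangian is
\begin{equation}
\int d^4\theta\ \Sigma^+\Sigma\,e^{-K_{\rm hid}/3M_P^2}\,\Omega(\Phi,\Phi^+)
\ +\ \left[\int d^2\theta\ \Sigma^3P(\Phi)+h.c.\right],
\label{action}
\end{equation}
where $\Sigma$ is the compensator and
$\Omega=3M_P^2(1-e^{-K_{\rm vis}/3M_P^2})$. Both $\Omega$ and $P$ are power
series. We assume that there is no tree-level tadpole. We neglect weak-scale
masses, which lower the degree of divergence, so $P$ begins at cubic order.
By a K\"ahler transformation and a holomorphic field redefinition, we put
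$\Omega$ in normal form: apart from $\Phi^+\Phi$, each term contains at least
two $\Phi$'s and two $\Phi^+$'s.

We regulate the theory with a supersymmetric higher-derivative kinetic term,
which replaces $1/p^2$ by
\begin{equation}
\Delta(p^2)\ =\ \int_0^\infty ds\ \rho(s)\,e^{-sp^2}\ .
\label{cutoff}
\end{equation}
A {\it cutoff function} is any measurable $\rho$ with $0\le\rho\le1$ that
vanishes for $s<\Lambda^{-2}$ and equals one for large $s$. Its shape stands
for the unknown physics at the scale $\Lambda$.

Supersymmetry breaking enters through the vevs of $\Sigma$ and $K_{\rm hid}$.
Spinor derivatives on the backgrounds lower the degree of divergence, so we
keep only the terms without them. Consider a graph $\Gamma$ with $L$ loops,
$\ell$ propagators, $k$ kinetic vertices from $\Omega$, and $v$ vertices from
each of $P$ and $\bar P$. (We shall see that these last two numbers must be
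equal.) Following \cite{bpr}, we read off from (\ref{action}) that its rigid
value is multiplied by
\begin{equation}
Z_\Gamma\ =\ (\Sigma^+\Sigma)^{3v-\ell+k}\ e^{(\ell-k)K_{\rm hid}/3M_P^2}\ ,
\qquad \ell-k\ =\ L-1+2v\ .
\end{equation}
A term $\int d^4\theta\,Z_\Gamma N$ gives the scalar component of $N$ a
tadpole proportional to
\begin{equation}
z_\Gamma\ \equiv\ Z_\Gamma\big|_{\theta^2\bar\theta^2}\ =\
Z_\Gamma\big|_0\left(\Big|(\log Z_\Gamma)\big|_{\theta^2}\Big|^2
+(L-1+2v)\,\frac{M_S^4}{3M_P^2}\right),
\label{z}
\end{equation}
where $M_S^4=K_{i\bar\jmath}F^i\bar F^{\bar\jmath}\simeq M_W^2M_P^2$. This is
positive unless $L=1$ and $v=0$, when $Z_\Gamma=1$. The exception is Jain's
cancellation, and it has no counterpart at higher loops. It remains to compute
the rigid graphs.

\section{Destabilizing Divergences at Any Loop Order}

\subsection{General Formalism}

Expand about constant background superfields, and treat everything but the
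free kinetic term as a vertex. Let $\Gamma$ be a one-particle-irreducible
graph. We write $T_\Gamma$ for its contraction of derivatives of $P$, $\bar P$
and $\Omega$, and $S_\Gamma$ for its symmetry factor.

Split each kinetic vertex in two. One half takes the $\Phi$ legs, the other
takes the $\Phi^+$ legs, and a new {\it kinetic edge} joins them. In the
resulting graph $\hat\Gamma$, every edge $e$ runs from a chiral vertex to an
antichiral one. Let $p_e$ be its Euclidean momentum in that direction, with
momentum conserved at every vertex of $\hat\Gamma$. Define the quaternionic
matrix
\begin{equation}
M_{ij}\ =\ \sum_{e:\,i\to j}\hat p_e\ ,\qquad
\hat p\ =\ p_4+i\,\vec p\cdot\vec\sigma\ .
\end{equation}
Its rows and columns sum to zero. Let $M'$ be $M$ with one row and one column
removed.

\begin{theorem}\label{det}
The graph $\Gamma$ contributes to the effective kinetic function only if
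$\hat\Gamma$ has equal numbers, $n=v+k$, of chiral and antichiral vertices.
In that case
\begin{equation}
\delta\Omega\ =\ \frac{(-1)^{n-1}}{S_\Gamma}\ T_\Gamma\,I_\Gamma\ ,\qquad
I_\Gamma\ =\ \int\prod_{a=1}^{L}\frac{d^4q_a}{(2\pi)^4}\ D_\Gamma
\prod_{\rm propagators}\Delta(p_e^2)\ ,
\label{master}
\end{equation}
where $D_\Gamma$ is the determinant of $M'$ as a complex matrix of size
$2(n-1)$, with $D_\Gamma=1$ for $n=1$. It does not depend on which row and
column are removed, and $D_\Gamma\ge0$ for all real momenta.
\end{theorem}

For a general background, (\ref{master}) is to be read with an infrared
cutoff. We show below that tadpoles need none.

\begin{proof}
We use chiral coordinates at chiral vertices and antichiral coordinates at
antichiral ones, as in the $\theta$-diagram method \cite{theta}. Normalize the
Grassmann variables so that
$\int d^2\theta\,d^2\bar\theta\,e^{\theta A\bar\theta}=\det A$. The propagator
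is
\begin{equation}
\langle\Phi^I(p,\theta)\,\Phi^+_J(-p,\bar\theta)\rangle\ =\
\delta^I_J\,\Delta(p^2)\,e^{i\theta\hat p\bar\theta}\ ,
\end{equation}
so that $\langle F\bar F\rangle=-p^2\Delta$. A kinetic vertex, with $A$ chiral
and $B$ antichiral, is
\begin{equation}
\int d^4x\,d^4\theta\ AB\ =\ \int\frac{d^4q}{(2\pi)^4}\int d^2\theta\,
d^2\bar\theta\ A(q,\theta)\,e^{-i\theta\hat q\bar\theta}\,B(-q,\bar\theta)\ .
\end{equation}
The kinetic edge therefore has the same exponential as a propagator, with the
momentum $-q$ that conservation requires, but no factor of $\Delta$. In the
expansion of $e^{-S}$, every vertex comes with a plus sign.

The product of the exponentials is
$\exp(i\sum\theta_iM_{ij}\bar\theta_j)$. Choose one vertex of each chirality,
call their coordinates $\theta$ and $\bar\theta$, and write
$\theta_i=\theta+\eta_i$, $\bar\theta_j=\bar\theta+\bar\eta_j$ for the others.
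Since the rows and columns of $M$ sum to zero, the exponent becomes
$i\eta M'\bar\eta$. Up to terms with spinor derivatives, the backgrounds can
be evaluated at $(\theta,\bar\theta)$. The integral over $\eta$ and $\bar\eta$
is then Gaussian. It vanishes unless $M'$ is square, when it gives
$\det(iM')=(-1)^{n-1}D_\Gamma$. The two chosen vertices were arbitrary.
Finally, the complex determinant of a quaternionic matrix is Study's
determinant, which is real and nonnegative \cite{study}.
\end{proof}

\subsection{Vanishing Graphs}

We call $\Gamma$ {\it admissible} if the edges of $\hat\Gamma$ can be given
strictly positive charges that add up to 2 at every vertex. These act as
$R$-charges, except that two lines of the same field may carry different
values. Such graphs are known as elementary bipartite graphs \cite{lp}.

\begin{theorem}\label{adm}
The integral $I_\Gamma$ is positive if $\Gamma$ is admissible. Otherwise the
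graph vanishes.
\end{theorem}

\begin{proof}
Since $\Delta>0$ and $D_\Gamma$ is a nonnegative polynomial, we need only
decide when $D_\Gamma\not\equiv0$. Recall that a perfect matching is a set of
edges that meets every vertex once.

Suppose $D_\Gamma\not\equiv0$. Given an edge $e$, remove the row and column of
its endpoints. A nonzero term of the determinant selects two entries in each
remaining block row and block column. This defines a bipartite graph of degree
two, which contains a perfect matching. Adding $e$, we find a perfect matching
of $\hat\Gamma$ through $e$. Twice the average of these matchings is a
positive assignment of charges.

Conversely, let $R_e$ be positive charges, and set
$R_{ij}=\sum_{e:\,i\to j}R_e$. The matrix $R/2$ is doubly stochastic, so by
Birkhoff's theorem $\hat\Gamma$ has a perfect matching. Label the vertices so
that it lies on the diagonal. Take all momenta along the 4-axis, equal to
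$R_e-2$ on the matching and $R_e$ elsewhere. Momentum is conserved, and
$M=R-2\cdot{\bf1}$. Since $\hat\Gamma$ is connected, the doubly stochastic
matrix $R/2$ is irreducible. Its proper principal submatrices therefore have
spectral radius less than one, and $M'$ is invertible.
\end{proof}

Now write $P$ and $\Omega$ as sums of monomials with independent coefficients.
A given product of coefficients fixes $v$, $k$ and $\ell$, and hence the sign
in (\ref{master}) and the factor $z_\Gamma$. Thus {\it graphs with the same
product of couplings never cancel.} For every cutoff function, the product
appears in $\delta\Omega$ if and only if its vertices can be joined into an
admissible graph.

\subsection{Power Counting}

A {\it tadpole graph} is a graph at zero background with one external $\Phi$
leg. If it is admissible, its degree of divergence is
\begin{equation}
\omega\ =\ 4L-2\ell+2(n-1)\ =\ 2(L-v)\ =\
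1+\sum_{P,\,\bar P}(d-3)+\sum_{\Omega}(d-2)\ .
\label{omega}
\end{equation}
The sums run over the vertices, and $d$ counts all the legs of a vertex. Since
$\omega$ is even and positive, the divergence is at least quadratic.

The integral is also infrared finite. By the power counting theorem for
massless propagators \cite{lz}, it suffices to show that the infrared degree
is positive on each subspace where some edges of $\hat\Gamma$ are soft. Delete
the soft edges, say $b$ of them, leaving $c$ components $C$. The soft momenta
span $4(b-c+1)$ dimensions. Set $w_C=1$ if $C$ is a single vertex, and $w_C=2$
otherwise. On the subspace, $M$ is block diagonal, and each block has zero row
and column sums. Its quaternionic rank is therefore at most
$n-\frac12\sum w_C$, so $D_\Gamma$ vanishes to order at least $\sum w_C-2$.
The infrared degree is then at least
\begin{equation}
2\ +\ \sum_C(\sigma_C+w_C-4)\ ,
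\label{ir}
\end{equation}
where $\sigma_C$ counts the ends of soft edges on $C$, with kinetic edges
counted twice.

An admissible graph with loops has no bridge, since the charge of a bridge
would have to be 2. Hence $\sigma_C\ge2$. A single vertex has $\sigma_C\ge3$,
unless it is a cubic superpotential vertex that carries the external leg.
There is at most one such vertex, so (\ref{ir}) is positive.

It follows that $I_\Gamma=c_\Gamma\Lambda^\omega$ for a cutoff of fixed shape,
with $0<c_\Gamma<\infty$. The absence of logarithms, found at two loops in
\cite{bpr}, holds to all orders. For $\Lambda\simeq M_P$, and couplings of
natural size, every admissible graph with $z_\Gamma\ne0$ gives a tadpole of
order $M_PM_W^2$ times loop factors.

\subsection{Effective Potential}

Let us compare (\ref{master}) with known results. A cycle has
$D_\Gamma=(p^2)^{n-1}$. Summing the cycles of kinetic vertices gives
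$\log\det\Omega_I{}^J\int d^4p/(2\pi)^4p^2$ before regularization, the usual
one-loop divergence.

The graphs with two superpotential vertices have $D_\Gamma=1$. For a step
function $\rho$, the propagator in position space is
$(1-e^{-\Lambda^2x^2/4})/4\pi^2x^2$, and we find
\begin{equation}
\delta\Omega\ =\ \sum_{d\ge3}\frac{\Lambda^{2d-4}}{d!\,(16\pi^2)^{d-1}}\
P_{I_1\ldots I_d}\bar P^{I_1\ldots I_d}
\int_0^\infty dy\ \frac{(1-e^{-y})^d}{y^{d-1}}\ .
\end{equation}
The term $d=3$ is that of \cite{bpr}, with a different cutoff. The term $d=4$
is the quartic divergence anticipated in \cite{bagger}.

Finally, take the three-loop graph in which two bubbles are joined by two
lines of momentum $q$. It has $n=2$, $S_\Gamma=8$ and $D_\Gamma=q^2$. A pair
of mass insertions on a line multiplies $D_\Gamma$ by $p_e^2$ and changes the
sign, so the insertions sum to massive propagators. With squared masses $x$
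and $x'$ on the two lines, the bubbles are multiplied by
\begin{equation}
-\frac18\,\frac{q^2}{(q^2+x)(q^2+x')}\ =\
-\frac18\,\frac1{q^2+x'}\ +\ \frac18\,\frac{x}{(q^2+x)(q^2+x')}\ .
\end{equation}
These are the two corresponding terms in Eq.~(2.27) of Ref.~\cite{martin}.
The masses inside the bubbles never reach the numerator. This explains the
absence of a term that was noted, but not accounted for, in that work.

\section{Visible-Sector Tadpoles}

\subsection{Singlets}

Theorem~\ref{adm} leaves two questions open. A model with a singlet might have
no admissible tadpole graph with $T_\Gamma\ne0$. Or different products of
couplings might cancel when the couplings take special values.

Let $G$ be the group of unitary maps $U$ of $V$ such that
\begin{equation}
\Omega(U\Phi,(U\Phi)^+)\ =\ \Omega(\Phi,\Phi^+)\ ,\qquad
P(U\Phi)\ =\ e^{i\alpha}P(\Phi)
\end{equation}
for some $\alpha$. It includes discrete symmetries and $R$-symmetries. Let $N$
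be the component of $\Phi$ along a unit vector $u$. We call $N$ a
{\it singlet} if $u$ is fixed by $G$. We call $P$ {\it indecomposable} if
there is no orthogonal splitting $V=V_1\oplus V_2$, with both summands
nonzero, such that $P=P_1(\Phi_1)+P_2(\Phi_2)$. Through $L_1$ loops, the
tadpole of $N$ is the finite sum
\begin{equation}
t_{L_1}[\rho]\ =\ \sum_{\Gamma\ {\rm admissible},\ L\le L_1}
\frac{(-1)^{n-1}}{S_\Gamma}\ z_\Gamma\,T_\Gamma\,I_\Gamma[\rho]\ ,
\label{total}
\end{equation}
with the external index contracted with $u$.

\begin{theorem}\label{main}
Fix any values of the couplings.
\begin{itemize}
\item[(a)] If $u$ is orthogonal to all singlet directions, every term of
(\ref{total}) vanishes.
\item[(b)] Let $P$ be indecomposable, and let $N$ be a singlet with a
renormalizable coupling, $u^IP_{IJK}\ne0$. Then there is an $L_0$ such that,
for every $L_1\ge L_0$, the tadpole $t_{L_1}[\rho]$ is nonzero on an open and
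dense set of cutoff functions (in the supremum norm).
\end{itemize}
\end{theorem}

Part (a) is immediate. An admissible graph has as many $P$'s as $\bar P$'s, so
$T_\Gamma$ is a $G$-invariant linear function of $u$.

To prove (b), we construct one graph that no other graph can cancel. We start
from a nonzero contraction of couplings, which need not be admissible or even
connected.

\begin{lemma}\label{fft}
Under the hypotheses of (b), there is a possibly disconnected graph $\Gamma_0$
with $T_{\Gamma_0}\ne0$ and equal numbers of $P$ and $\bar P$ vertices, whose
only external leg is attached to a cubic $P$ vertex $x_0$.
\end{lemma}

\begin{proof}
This is a standard argument of invariant theory \cite{weyl}. A descending
chain of compact Lie groups terminates, so a finite set $c$ of the coupling
tensors already has symmetry group $G$. Let $U(V)\times U(1)$ act on such
sets, with the $U(1)$ rotating the phase of $P$. Since $N$ is a singlet, the
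map $g\cdot c\mapsto g\cdot\bar u$ is well defined and continuous on the orbit
of $c$. Approximate it by polynomials in $c$ and $\bar c$, and average over
the group. This gives covariant polynomials whose values at $c$ tend to
$\bar u$. The values of covariant polynomials at $c$ form a linear subspace,
so one of them equals $\bar u$.

By the first fundamental theorem for the unitary group, this polynomial is a
linear combination of complete contractions with one free index. By $U(1)$
invariance, each has as many $P$'s as $\bar P$'s. Substitute the combination
for $\bar u_M$ in
\begin{equation}
u^IP_{IJK}\,\bar P^{JKM}\,\bar u_M\ =\ \sum_{J,K}|u^IP_{IJK}|^2\ >\ 0\ .
\end{equation}
At least one term is nonzero. Its first factor is the vertex $x_0$.
\end{proof}

\subsection{Links}

We now look for a subgraph that ties two lines together, but acts as the
identity on the field indices of one of them. For each multi-index $a$ of
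length $d-2\ge1$, let $Y_a:V\to V^*$ be the matrix $P_{IJa}$.

A {\it link} is a subgraph of superpotential vertices with two through-going
paths, the {\it line} and the {\it rail}. Its value is an operator on
$V\otimes V$ (type $+$) or on $V^*\otimes V$ (type $-$). The second factor
belongs to the rail. Links are defined by three rules.
\begin{itemize}
\item The {\it box} is a link of type $-$. It has two cubic vertices on the
line and two on the rail, joined by two rungs. Its value is $X^\dagger X$,
with $X=\sum_IY_I^\dagger\otimes Y_I$.
\item Two links of the same type, joined in series, form a link. Their values
multiply.
\item A link ${\cal L}$ can be {\it wrapped}. We add a vertex of degree $d$ at
each end of its line, and join the two directly by $d-2$ edges. This reverses
the type, and gives
\begin{equation}
\sum_a(Y_a^\dagger\otimes1)\,{\cal L}\,(Y_a\otimes1)\qquad{\rm or}\qquad
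\sum_a(Y_a\otimes1)\,{\cal L}\,(Y_a^\dagger\otimes1)\ .
\label{wrap}
\end{equation}
\end{itemize}

\begin{lemma}\label{id}
If $P$ is indecomposable and has a cubic term, some linear combination of
links of type $+$ equals $1\otimes\pi$, where $\pi$ is a nonzero orthogonal
projector.
\end{lemma}

\begin{proof}
The links of each type span an algebra of matrices that is closed under
adjoints. Such an algebra contains the orthogonal projector $\Pi_\pm$ onto the
complement of its common kernel. The cubic term makes $X\ne0$, so
$\Pi_-\ne0$.

Wrapping $\Pi_-$ gives an element of the algebra of type $+$. It therefore
annihilates the image of $1-\Pi_+$. By (\ref{wrap}) it is a sum of positive
operators, so $\Pi_-(Y_a\otimes1)(1-\Pi_+)=0$ for every $a$. Wrapping $\Pi_+$
gives $(1-\Pi_-)(Y_a\otimes1)\Pi_+=0$ in the same way. Hence
\begin{equation}
\Pi_-\,(Y_a\otimes1)\ =\ (Y_a\otimes1)\,\Pi_+\ .
\end{equation}

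Take the expectation value in any vector of the rail. We obtain Hermitian
matrices $C$ and $C'$ on $V$, from $\Pi_+$ and the transpose of $\Pi_-$. For
the symmetric tensor $P_d$ of each degree $d$, they satisfy
\begin{equation}
P_d(Cx,y,z,\ldots)\ =\ P_d(x,C'y,z,\ldots)\ =\ P_d(x,y,C'z,\ldots)\ .
\end{equation}
The second equality follows because the first expression is symmetric in $y$
and $z$. It says that $C'$ lies in Harrison's center of the form
\cite{harrison}: the tensor $P_d$ vanishes when two arguments belong to
different eigenspaces of $C'$.

Since $P$ is indecomposable, $C'$ is a multiple of the identity. An
indecomposable $P$ also depends on every field, so $C=C'$. The rail vector was
arbitrary, and we conclude that $\Pi_\pm=1\otimes\pi$, with the same $\pi$ for
both types.
\end{proof}

\subsection{A Rigid Graph}

We insert links of type $+$ into the propagators of $\Gamma_0$, each with its
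line running from the antichiral end to the chiral end. We join all the rails
into a single {\it ring}, in the following order.
\begin{itemize}
\item At each kinetic vertex, choose two $\Phi$ legs and two $\Phi^+$ legs,
and group them in two pairs with one leg of each kind. Put a {\it marker} link
on each of these legs, next to the vertex. The ring first passes through the
markers, taking the two members of each pair in succession.
\item The ring then makes $m\ge3$ {\it rounds}. In each round it passes through
one new link on every propagator of $\Gamma_0$.
\end{itemize}
If every insertion is the combination of Lemma~\ref{id}, the total value is
$T_{\Gamma_0}\tr\pi\ne0$. So for each $m$, one of the graphs in the expansion
has $T\ne0$. We call it $\Gamma_*$. Its links belong to a finite list that
does not depend on $m$.

\begin{lemma}\label{charge}
For large $m$, the graph $\Gamma_*$ is admissible.
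\end{lemma}

\begin{proof}
Any link can be given positive charges such that both ends of the line have
charge $r$ and both ends of the rail have charge $r'$, for any $r,r'\in(0,2)$.
For the box, give the rungs $\epsilon=\frac12\min(2-r,2-r')$, and the middle
edges $2-r-\epsilon$ and $2-r'-\epsilon$. For a wrapped link, give
$(2-r)/(d-1)$ to the inner line and to each direct edge. Links in series need
no comment. These charges are continuous in $r$ and $r'$.

In a link of type $+$, the line and the rail both exit from antichiral
vertices. These are joined by a path of even length. By alternately
subtracting and adding $\delta$ along it, we change the exit charges to
$r+\delta$ and $r'-\delta$. The charges stay positive for small $\delta$,
uniformly for $(r,r')$ in a compact set.

Now consider the vertices of $\Gamma_0$. At a superpotential vertex, share the
charge 2 equally among the internal legs. Give each kinetic edge charge 1, and
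share the remaining unit equally among the legs of each half. Let $\delta_e$ be
the charge at the chiral end of the propagator $e$, minus the charge at its
antichiral end. Since the $P$ and $\bar P$ vertices are equal in number,
$\sum_e\delta_e=0$.

Use $\delta=0$ in the markers, and $\delta=\delta_e/m$ in each of the other
links on $e$. The charge of each line then interpolates between its end
values. Start the ring with charge 1. Its charge returns to 1 after each
round, and never differs from 1 by more than $O(1/m)$. For large $m$, all the
charges are positive.
\end{proof}

The Kirchhoff polynomial of a connected graph is
$\Psi_\Gamma=\sum_{\cal T}\prod_{e\notin{\cal T}}s_e$, where ${\cal T}$ runs
over the spanning trees. Here and below, kinetic vertices are not split.

\begin{lemma}\label{rigid}
The polynomial $\Psi_{\Gamma_*}$ is irreducible and contains every $s_e$. Any
admissible tadpole graph with the same $\ell$ and $n$, and the same Kirchhoff
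polynomial up to relabeling, is $\Gamma_*$.
\end{lemma}

\begin{proof}
{\it Connectivity.} Let $x$ be a vertex of a link, not on its rail. Within the
link there are three paths from $x$, disjoint apart from $x$. Two reach the
two ends of the line without touching the rail, and the third stops on the
rail. This is true of the box, and it survives joining in series. It also
survives wrapping: a new vertex reaches the far end of the line along a direct
edge, and reaches the rail through the inner link.

The first two paths can be continued to the ring through two other links, one
on each side. If a path meets a vertex of $\Gamma_0$, it leaves along another
leg. The two links are distinct because $m\ge3$. Similarly, a vertex of
$\Gamma_0$ other than $x_0$ reaches the ring through three adjacent links. So
every vertex off the ring, except $x_0$, has three disjoint paths to distinct
vertices of the ring.

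Replace $x_0$ and its two edges by a single edge, and delete any two vertices.
If at most one is on the ring, the rest of the ring is connected, and every
other vertex keeps a path to it. If both are on the ring, some round is
intact. Each component of the part off the ring is attached to that round, and
each remaining ring vertex is attached to such a component by its rung. In
both cases the graph stays connected.

{\it The underlying graph.} It follows that $\Gamma_*$ is 2-connected, so
$\Psi_{\Gamma_*}$ contains every variable. It has degree one in each, so its
factors would depend on disjoint sets of edges. Then no cycle could meet both
sets, contrary to 2-connectivity. Hence it is irreducible.

By Whitney's theorem, a connected graph with the same spanning trees as a
2-connected graph is obtained from it by twisting about pairs of vertices
\cite{whitney}. By the connectivity just shown, a twist of $\Gamma_*$ can only
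permute parallel edges, or the two edges at $x_0$. So the second graph has the
same underlying graph as $\Gamma_*$.

{\it The types of the vertices.} The two graphs have the same $2v+k$ and the
same $n=v+k$, and hence the same $k$. Superpotential vertices alternate in
chirality, so every cycle of odd length contains a kinetic vertex. In
$\Gamma_*$, each pair of markers closes a cycle through its kinetic vertex and
a piece of the ring. The cycle is odd, because the two neighbors of that
vertex have opposite chirality.

We thus have $2k$ odd cycles. They are disjoint, except that the two at each
kinetic vertex share that vertex. The only set of $k$ vertices that meets them
all is the set of kinetic vertices of $\Gamma_*$. So both graphs have the same
kinetic vertices.

The remaining vertices form a connected subgraph, so their chiralities are
fixed by that of $x_0$. Because $\Omega$ is in normal form, a vertex with only
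two internal legs must be a $P$ vertex that carries the external leg. This
fixes $x_0$, and with it the whole supergraph.
\end{proof}

\subsection{The Absence of Cancellations}

We can now prove Theorem~\ref{main}(b). Let $L_0$ and $\ell$ be the numbers of
loops and propagators of $\Gamma_*$, and take $L_1\ge L_0$. Inserting
(\ref{cutoff}) into (\ref{master}) gives
\begin{equation}
I_\Gamma[\rho]=\int\prod_eds_e\,\rho(s_e)\ A_\Gamma(s)\ ,\qquad
A_\Gamma(s)=\int\prod_a\frac{d^4q_a}{(2\pi)^4}\,D_\Gamma\,
e^{-\sum s_ep_e^2}=\frac{Q_\Gamma(s)}{\Psi_\Gamma(s)^{n+1}}\ .
\end{equation}
Here $Q_\Gamma$ is a polynomial. The Gaussian integral gives
$\Psi_\Gamma^{-2}$, and each of the $n-1$ contractions of momenta gives one
more power of $\Psi_\Gamma^{-1}$. The function $A_\Gamma$ is homogeneous of
degree $-(2L+n-1)$. By Theorem~\ref{adm}, it is strictly positive for $s_e>0$.

Suppose that $t_{L_1}[\rho]=0$ for all cutoff functions. By Section 3.3, the
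$A_\Gamma$ are integrable over $s_e>\Lambda^{-2}$. We can therefore send the
region where $\rho=1$ to infinity, and find that $t_{L_1}$ also vanishes for
compactly supported $\rho$. Let $\rho$ take the values
$\lambda_1,\ldots,\lambda_\ell$ on $\ell$ small disjoint intervals, and
extract the coefficient of $\lambda_1\cdots\lambda_\ell$. Shrinking the
intervals, we obtain an identity between rational functions,
\begin{equation}
\sum_{\Gamma\ {\rm with}\ \ell\ {\rm propagators}}
\frac{(-1)^{n-1}}{S_\Gamma}\,z_\Gamma T_\Gamma
\sum_{\tau}A_\Gamma(s_{\tau(1)},\ldots,s_{\tau(\ell)})\ =\ 0\ ,
\label{ident}
\end{equation}
where $\tau$ runs over all permutations.

Keep the terms with the same degree of homogeneity as $A_{\Gamma_*}$. A
Kirchhoff polynomial has degree at most one in each variable, and its
coefficients equal one. So it is divisible by $\Psi_{\Gamma_*}$ only if it
equals $\Psi_{\Gamma_*}$. In that case $L$ agrees, and therefore so does $n$.
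By Lemma~\ref{rigid}, all such terms come from $\Gamma_*$ itself.

Their sum is a nonzero constant times a sum of positive functions, since
$z_{\Gamma_*}>0$ and $T_{\Gamma_*}\ne0$. It is therefore a nonzero rational
function of negative degree, whose denominator is a power of the irreducible
polynomial $\Psi_{\Gamma_*}$. It must have a pole on $\Psi_{\Gamma_*}=0$. No
other term has this pole, which contradicts (\ref{ident}).

Thus $t_{L_1}[\rho_1]\ne0$ for some $\rho_1$. On the segment from any cutoff
function to $\rho_1$, the tadpole is a nonzero polynomial in the parameter of
the segment. So the set where it does not vanish is dense. The set is open by
continuity. \hfill$\Box$

\medskip
We used only one property of the factors $z_\Gamma$, namely
$z_{\Gamma_*}\ne0$. The result therefore holds for any other coupling to the
hidden sector that multiplies each graph by a nonzero number.

\subsection{The NMSSM}

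As an application, take a minimal $K_{\rm vis}$ and
\begin{equation}
P\ =\ \lambda NH_1H_2+\frac\kappa3N^3+\sum_{d\ge4}P_d(N,H_1H_2)\ ,
\qquad\lambda\kappa\ne0\ ,
\end{equation}
where $P_d$ has degree $d$ in the fields. The cubic part is $N$ times an
irreducible quadric. Any symmetry must therefore send $N\to e^{i\beta}N$ and
$H_1H_2\to e^{2i\beta}H_1H_2$. Its eigenvalues on the Higgs fields come in
pairs $e^{i(\beta\pm\beta')}$, apart from possible values $\pm e^{i\beta}$.
This shows that the cubic part is indecomposable, because a splitting would
give it a symmetry with exactly the two eigenvalues $1$ and $e^{2\pi i/3}$.

The term $P_d$ requires $e^{i(d-3)\beta}=1$. Conversely, the overall phase
$e^{i\beta}$ is a symmetry when these conditions hold. By Theorem~\ref{main},
a destabilizing tadpole is generated if and only if
\begin{equation}
\gcd\,\{\,d-3\ :\ P_d\ne0\,\}\ =\ 1\ .
\end{equation}
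Abel's rule, that operators of odd degree are harmless \cite{abel}, is the
case in which this divisor is even. The operators of degree 8 and 10, listed
as dangerous in \cite{abel}, are harmless when only one of the two degrees is
present.

When both are present, our results locate the tadpole without any integration.
Let the extra terms be $g_8N^8+g_{10}N^{10}$. Let $x$ and $y$ be the numbers
of these vertices, minus the numbers of their conjugates. Counting legs gives
$5x+7y=1$. By (\ref{omega}), $L=v+\omega/2$ and $\omega\ge1+5|x|+7|y|$. Hence
$L\ge18$, with equality only for the product $g_8^3\bar g_{10}^2\bar\kappa$.
Join its three chiral and three antichiral vertices with the multiplicities
\begin{equation}
\begin{pmatrix}4&3&1\\3&4&1\\3&3&1\end{pmatrix}.
\end{equation}
Every edge lies in a perfect matching, so the graph is admissible. The tadpole
first appears at exactly eighteen loops, and the coefficient of this product
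is positive for every cutoff function.

The elementary part (a) also bears on the $Z_5^R$ and $Z_7^R$ models of
Ref.~\cite{pp}, where tadpoles of order $M_PM_W^2$ were estimated at six and
seven loops. The graphs described there pass the parity test of \cite{abel}.
However, they have four superpotential vertices of one chirality and none of
the other. By Theorem~\ref{det}, they contribute only with extra spinor
derivatives on the backgrounds, at the cost of further powers of
$M_W/\Lambda$. As long as the visible couplings respect these $R$-symmetries,
matter loops give no tadpole of the form (\ref{tad}) at any order.

\section{Conclusion}

We have reduced every matter supergraph in the effective K\"ahler potential to
a sign, a contraction of couplings, and an integral with a nonnegative
integrand. The integral is nonzero exactly when the graph admits positive
$R$-charges. This turns the search for divergent tadpoles into a combinatorial
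problem.

We then proved the naturalness argument of Ref.~\cite{bagger} for singlets
with renormalizable couplings. If no symmetry forbids the tadpole, there is a
graph whose dependence on the cutoff function cannot be reproduced by the
other graphs, at its own loop order or any other. A cancellation would have to
be tuned to the detailed shape of the physics at the scale $\Lambda$.

Three limitations should be kept in mind. First, we have not bounded $L_0$ for
general couplings. As the last example shows, it can be large enough for the
loop factors to make the tadpole numerically small. Second, we have omitted
gauge, gravitational and hidden-sector loops. These could cancel the matter
loops only through relations between the matter couplings and the other
parameters of the theory. Third, although (\ref{master}) holds in the
background of Planck-scale moduli, we have not decided whether their
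field-dependent vacuum energy can cancel.

\end{document}
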